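\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Recognizable Picture Languages: Separating UREC from coREC via Divisibility}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Separating UREC from coREC via Divisibility}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{picture languages, tiling systems, unambiguity, complementation}

\newcommand{\rec}{\mathrm{REC}}
\newcommand{\corec}{\mathrm{coREC}}
\newcommand{\urec}{\mathrm{UREC}}
\newcommand{\courec}{\mathrm{coUREC}}
\newcommand{\loc}{\mathrm{Local}}
\newtheorem{question}{Question}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the recent theorem of Callard, Romashchenko, Terrier and Vanier that some picture language in UREC has its complement outside REC.
In our language, each column lists numbers that should, and numbers that should not, divide the width of the picture.
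An unambiguous tiling system recognizes the language by copying one column and running binary counters, and a pumping argument shows that no tiling system recognizes the complement.
The proof needs no communication complexity, no lifting theorem and no Turing machine.
\end{abstract}

\section{Introduction}

This paper is about the complementation of unambiguous recognizable picture languages.

A nondeterministic device is \emph{unambiguous} if it never has two accepting computations on the same input.
Deterministic devices have this property and are usually easy to complement, so it is natural to ask whether unambiguity alone makes complementation easy.
For finite automata on words, the issue is the number of states.
Raskin~\cite{raskin} showed that the complement of an unambiguous automaton may need superpolynomially many states, even as a nondeterministic automaton, and G\"o\"os, Kiefer and Yuan~\cite{gky} strengthened the bound.

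For pictures, the role of finite automata is played by tiling systems, and the issue is whether the complement can be recognized at all.
Callard, Romashchenko, Terrier and Vanier~\cite{crtv} proved that sometimes it cannot.
Our purpose is to prove their theorem from first principles.

\subsection{Recognizable picture languages: definitions}

We use the framework of Giammarresi and Restivo~\cite{gr92,gr97}.

\begin{definition}[picture, local language]
A \emph{picture} over a finite alphabet $\Gamma$ is a nonempty rectangular array of letters of $\Gamma$. Its \emph{height} is its number of rows and its \emph{width} is its number of columns.
A \emph{patch} is a $2\times2$ array over $\Gamma\cup\{\#\}$, where $\#\notin\Gamma$.
For a set $\Theta$ of patches, $\loc(\Theta)$ consists of the pictures over $\Gamma$ that, once framed by a border of $\#$'s, contain only patches from $\Theta$.
\end{definition}

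\begin{definition}[tiling system, $\rec$, $\urec$]
A \emph{tiling system} over $\Sigma$ consists of a finite \emph{local alphabet} $\Gamma$, a set $\Theta$ of patches and a map $\pi\colon\Gamma\to\Sigma$, which acts on pictures cell by cell.
It \emph{recognizes} the language $\pi(\loc(\Theta))$, and it is \emph{unambiguous} if $\pi$ is injective on $\loc(\Theta)$.
The languages recognized by tiling systems form the class $\rec$, and those recognized by unambiguous ones form $\urec$.
Their complements form $\corec$ and $\courec$, respectively.
\end{definition}

\subsection{Brief history}

Soon after its introduction in~\cite{gr92}, the class $\rec$ was characterized by two-dimensional automata~\cite{it} and by existential monadic second-order logic~\cite{grst}.
The analogy with regular languages has limits, however.
Szepietowski~\cite{szep} showed that $\rec\ne\corec$, and Anselmo, Giammarresi, Madonia and Restivo~\cite{agmr} showed that $\urec\ne\rec$.
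Later, Terrier~\cite{terrier} used communication complexity to find a language in $\rec\cap\corec$ that lies in neither $\urec$ nor $\courec$.

\subsection{The complementation question}

The following question stayed open for twenty years.

\begin{question}[2006, \cite{agmr}]
Does the complement of a language in $\urec$ always belong to $\urec$?
\end{question}

\noindent
Callard et al.\ gave a negative answer in a strong form.

\begin{theorem}[\cite{crtv}]
\label{th:main}
Some picture language belongs to $\urec$ but not to $\corec$.
\end{theorem}

Their proof is the only earlier one that we know of.
It starts from the unambiguous DNF formulas of~\cite{goos,bbgjk}, whose negations need long certificates.
The lifting theorem of~\cite{glmwz} turns these formulas into a communication problem.
A tiling system with eight layers, one of which simulates a multitape Turing machine, then carries out a protocol for that problem.
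Callard et al.\ ask for a more natural example whose membership in $\urec$ is easier to prove.

We also start from unambiguous DNF formulas, but we replace each of the three steps.
\begin{itemize}
\item \emph{The formulas} are written down explicitly and verified in a few lines (Lemma~\ref{lem:terms}).
\item \emph{Lifting is replaced by pumping.} Each variable is a prime, and it is false when it divides the width of the picture. A short pumping length has few large prime factors, so pumping can change all but a few of the variables.
\item \emph{No machine has to compute the formula.} The picture itself lists the terms, one per column. The tiling system guesses a true term and checks that it contradicts all the others. At most one guess can pass this test, whatever the picture contains.
\end{itemize}
Apart from textbook facts on finite automata, the only result we use without proof is Bertrand's postulate.

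Two ideas come from earlier work.
The lower bound follows Raskin's argument for unary automata~\cite{raskin}: take primes of comparable size, pump an input whose length is divisible by all of them, and count the primes dividing the length of the cycle. (Coding truth values by residues modulo primes goes back to Stockmeyer and Meyer~\cite{sm}.)
Lemma~\ref{lem:terms} is a variant of a construction of Pabbaraju~\cite{pab}, as explained in Remark~\ref{rem:pab}.
Our contribution is this explicit variant, in which contradictions can be seen position by position, and the language that puts the two ideas together.

\medskip
Section~\ref{sec:tools} contains the formulas and two standard lemmas on tiling systems.
We define the language in Section~\ref{sec:construction}, exclude it from $\corec$ in Section~\ref{sec:negative}, and place it in $\urec$ in Section~\ref{sec:positive}.

\section{Technical tools}
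\label{sec:tools}

\subsection{Unambiguous formulas}

\begin{definition}[term, clash]
A \emph{term} of length $u$ over a set $V$ of variables is a list of $u$ ordered pairs $(a,b)\in V\times V$.
The first entries of the pairs are its \emph{positive} variables, and the second entries are its \emph{negative} variables.
Two terms of length $u$ \emph{clash} if, at one and the same position, they have pairs $(a,b)$ and $(a',b')$ with $a=b'$ or $b=a'$.
\end{definition}

A term stands for the conjunction of the formulas $a\wedge\neg b$ over its pairs. Thus clashing terms contradict each other.

\begin{lemma}
\label{lem:terms}
Let $q\ge2$ be a power of two. There are a finite set $V$ and a family of terms over~$V$, all of the same length $u<2q^2$, such that:
\begin{enumerate}
\item[(i)] any two distinct terms clash;
\item[(ii)] no variable is both positive and negative in the same term;
\item[(iii)] for every $S\subseteq V$ with $|S|<q^3$, some term has no positive variable in $S$.
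\end{enumerate}
\end{lemma}

\begin{proof}
Consider a round-robin tournament with \emph{players} $0,\dots,q^2-1$ and \emph{rounds} $1,\dots,q^2-1$.
In round $s$, player $i$ meets player $i\oplus s$, where $\oplus$ is bitwise exclusive or. So distinct players $i$ and $j$ meet in round $i\oplus j$.
Player $i$ \emph{owns} one variable $v_{i,s}$ for each round $s$, and $V$ is the set of all these variables.

There is a term $T(i,D)$ for every player $i$ and every set $D=\{s_1<\dots<s_{q-1}\}$ of $q-1$ rounds.
Let $e$ be the first round outside $D$, and note that $e\le q$.
The positions of a term are indexed, in a fixed order, by the rounds and by the pairs $(k,r)$ with $1\le k\le q-1$ and $1\le r\le q$.
Hence $u=(q^2-1)+(q-1)q<2q^2$. The term $T(i,D)$ is given by the following table.
\[
\begin{array}{l|l|l}
\text{position} & \text{positive variable} & \text{negative variable}\\ \hline
\text{round } s\notin D & v_{i,s} & v_{i\oplus s,\,s}\\
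\text{round } s\in D    & v_{i,e} & v_{i,s}\\
\text{pair } (k,r)      & v_{i,e} & v_{i\oplus s_k,\,r}
\end{array}
\]

(i) Take distinct terms $T=T(i,D)$ and $T'=T(j,D')$.
If $i=j$, then $D$ and $D'$ are different sets of the same size, so there is a round $s\in D\setminus D'$.
At position $s$, the variable $v_{i,s}$ is negative in $T$ and positive in $T'$.

Now let $i\ne j$ and $s=i\oplus j$.
If $s\notin D\cup D'$, then at position $s$ the variable $v_{j,s}$ is negative in $T$ and positive in $T'$.
Otherwise we may assume by symmetry that $s\in D$, say $s=s_k$. Let $e'\le q$ be the first round outside $D'$.
At position $(k,e')$, the variable $v_{j,e'}$ is negative in $T$ and positive in $T'$.

(ii) The positive variables of $T(i,D)$ are the $v_{i,s}$ with $s\notin D$.
Each negative variable either is some $v_{i,s}$ with $s\in D$ or is owned by another player.

(iii) There are $q^2$ players, so some player $i$ owns at most $q-1$ variables of $S$.
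Choose $D$ to contain every round $s$ with $v_{i,s}\in S$. Then $T(i,D)$ has no positive variable in $S$.
\end{proof}

\begin{remark}
\label{rem:pab}
The disjunction of these terms is an unambiguous DNF of width less than $4q^2$. It is false on the all-zero input, and a certificate of this fact must fix at least $q^3$ variables.
The design is that of Pabbaraju~\cite{pab}: the variables are split into buckets, and a term asserts a large part of one bucket, denies the rest of it, and denies a few variables of every other bucket.
Pabbaraju selects these last variables by random hashing and obtains an optimal, quadratic gap.
The tournament gives only the exponent $3/2$, but it puts the two sides of each contradiction at the same position, where a tiling system can compare them directly.
\end{remark}

\subsection{Tiling systems}

The next two lemmas are versions of the horizontal iteration lemma and of the row--column description of $\rec$, see~\cite{gr97}. We include their proofs.

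\begin{lemma}[pumping]
\label{lem:pumping}
Let a tiling system with local alphabet $\Gamma$ recognize a language $K$.
Let $P\in K$ have height $h$ and end with $|\Gamma|^h+1$ copies of a column $C$.
Then there is an integer $\ell$ with $1\le\ell\le|\Gamma|^h$ such that, for every $j\ge0$, appending $j\ell$ copies of $C$ to $P$ gives a picture of $K$.
\end{lemma}

\begin{proof}
Take a preimage $Q\in\loc(\Theta)$ of $P$.
Two of its last $|\Gamma|^h+1$ columns are equal, say $Q_c=Q_{c+\ell}$ with $1\le\ell\le|\Gamma|^h$.
Insert $j$ further copies of the block $Q_{c+1}\cdots Q_{c+\ell}$ after $Q_{c+\ell}$.
This creates no new pair of adjacent columns, hence no new patch, and all the inserted columns project to $C$.
\end{proof}

\begin{lemma}[rows and columns]
\label{lem:rowcol}
Let $R_{\mathrm{row}}$ and $R_{\mathrm{col}}$ be regular word languages over $\Delta$.
Let $K$ be the set of pictures with all rows in $R_{\mathrm{row}}$ and all columns in $R_{\mathrm{col}}$.
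If $\pi\colon\Delta\to\Sigma$ sends distinct pictures of $K$ to distinct pictures, then $\pi(K)\in\urec$.
\end{lemma}

\begin{proof}
Fix deterministic automata for the two languages, reading rows rightwards and columns downwards.
Label each cell with its letter and with the two states reached just after that cell has been read.
Patches can check that the labels describe accepting runs.
Indeed, the row state of a cell must follow from its letter and the row state of its left neighbor (the initial state, if that neighbor is $\#$), and it must be accepting if the right neighbor is $\#$. The same applies to columns.
By determinism, a picture of $K$ has exactly one valid labeling, and other pictures have none.
Erasing the states and applying $\pi$ therefore gives an unambiguous tiling system for $\pi(K)$.
\end{proof}

\section{Proof of the main result}

\subsection{Construction}
\label{sec:construction}

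Our alphabet is $\Sigma=\{0,1\}^2\cup\{\Box\}$, where $\Box$ is called the \emph{blank}.
We regard a column as a word over $\Sigma$, read from top to bottom.
A \emph{field} of a column is a maximal nonempty run of non-blank cells.
A field of $k$ cells has two \emph{tracks}, each a binary word of length $k$.
We read a track $z_0\cdots z_{k-1}$ as the number $1+\sum_i z_i2^i$, so each of the numbers $1,\dots,2^k$ has exactly one representation of length $k$.
In this way a field \emph{stores} an ordered pair of positive integers.

\begin{definition}[the language $L$]
A column \emph{holds at} an integer $w\ge1$ if
\[
a\nmid w\quad\text{and}\quad b\mid w\qquad\text{for every pair $(a,b)$ that it stores.}
\]
Two columns of the same height \emph{clash} if they have fields that occupy exactly the same rows and store pairs $(a,b)$ and $(a',b')$ with $a=b'$ or $b=a'$.

A \emph{witness} for a picture $P$ of width $w$ is a word $G$ that occurs as a column of $P$, holds at~$w$, and clashes with every column of $P$ not equal to $G$.
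The language $L$ consists of the pictures over $\Sigma$ that have a witness.
\end{definition}

\begin{example}
The column with $(1,0)$ above $(0,1)$ stores the pair $(2,3)$, and the column with $(0,1)$ above $(1,0)$ stores $(3,2)$. They clash.
A picture made of copies of these two columns, with both present, is in $L$ if and only if its width is divisible by exactly one of $2$ and $3$.
\end{example}

\begin{lemma}
\label{lem:unique}
Every picture has at most one witness.
\end{lemma}

\begin{proof}
Two different witnesses would clash. Both hold at the width $w$, so some number would both divide $w$ and not divide $w$.
\end{proof}

Theorem~\ref{th:main} follows from Propositions~\ref{prop:negative} and~\ref{prop:positive} below.

\subsection{\boldmath Proof that $L$ is not in $\corec$}
\label{sec:negative}

\begin{proposition}
\label{prop:negative}
No tiling system recognizes the complement of $L$.
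\end{proposition}

\begin{proof}
Suppose that one does, with local alphabet $\Gamma$.
Choose a power of two $q\ge2$ with $q>6\log_2|\Gamma|$.
Let $T_1,\dots,T_M$ be the terms given by Lemma~\ref{lem:terms}, and let $N=|V|$.

Bertrand's postulate states that for every integer $x\ge2$ there is a prime strictly between $x$ and $2x$.
Taking $x=2^N,2^{N+1},\dots,2^{2N-1}$ gives $N$ distinct primes between $2^N$ and $2^{2N}$.
We identify the variables in $V$ with these primes.

Write each term as a column, storing its $u$ pairs in order in fields of $2N$ cells, each followed by a blank.
These columns have height
\[
h=u(2N+1)\le 6q^2N,
\]
and they clash pairwise by~(i).
For $w\ge M$, let $P_w$ be the picture of width $w$ with columns
\[
T_1,\ T_2,\ \dots,\ T_M,\ T_M,\ \dots,\ T_M .
\]
Any two columns of $P_w$ are equal or clash. Hence $P_w\in L$ if and only if some term holds at~$w$.

Fix $w\ge M+|\Gamma|^h$ divisible by all the primes in $V$.
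No term holds at $w$, since its positive variables divide $w$. So $P_w\notin L$.
By Lemma~\ref{lem:pumping}, there is $\ell$ with $1\le\ell\le|\Gamma|^h$ such that
\begin{equation}
\label{eq:pumped}
P_{w+j\ell}\notin L\qquad\text{for all } j\ge0.
\end{equation}
Let $S$ be the set of primes in $V$ that divide $\ell$.
Their product divides $\ell$, so $2^{N|S|}\le\ell\le|\Gamma|^h$, and therefore
\[
|S|\le 6q^2\log_2|\Gamma|<q^3 .
\]
By~(iii), some term $T$ has no positive variable in $S$. Let $j$ be the product of the negative variables of $T$.
Each negative variable divides both $w$ and $j$, so it divides $w+j\ell$.
Each positive variable is a prime that divides $w$ but divides neither $\ell$ nor, by~(ii), $j$. So it does not divide $w+j\ell$.
Thus $T$ holds at $w+j\ell$, which contradicts~\eqref{eq:pumped}.
\end{proof}

\subsection{\boldmath Proof that $L$ is in $\urec$}
\label{sec:positive}

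We copy the witness into every column. For each number $m$ that it stores, we count the columns modulo $m$, using the rows in which $m$ is written.

\begin{proposition}
\label{prop:positive}
An unambiguous tiling system recognizes $L$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:rowcol} with $\Delta=\Sigma^4\times\{0,1\}^2$, where $\pi$ keeps the first component.
A column over $\Delta$ consists of four words over $\Sigma$ and two binary words.
The first four are the input $C$, the guess $G$, the current counters $X$ and the next counters $Y$. The last two are the flags $f$ and $t$.

The language $R_{\mathrm{row}}$ imposes the following rules on a row.
\begin{description}
\item[(R1)] All the $G$-entries are equal.
\item[(R2)] The first $X$-entry is $(0,0)$ or $\Box$. Every later $X$-entry equals the $Y$-entry of the preceding cell.
\item[(R3)] Some $f$-entry is $1$, and the last $t$-entry is $1$.
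\end{description}
The language $R_{\mathrm{col}}$ imposes the following rules on a column.
\begin{description}
\item[(C1)] The flag $f$ is constant. Either $f=1$ and $C=G$, or else $f=0$, $C\ne G$ and $C$ clashes with $G$.
\item[(C2)] The words $G$, $X$ and $Y$ have their blanks in the same rows.
Whenever they store numbers $m$, $x$ and $y$, respectively, on the same track of the same field, we have $y=1$ if $x=m$, and $y=x+1$ otherwise.
\item[(C3)] The flag $t$ is constant. It equals $1$ if and only if, in every field of $G$, the words $X$ and $G$ differ on the first track and agree on the second.
\end{description}
Both languages are regular. This is immediate for rows.
A finite automaton reading a column sees where fields begin and end.
For numbers written in the same rows, it can test whether they are equal, whether one of them is $1$ and, with a carry bit, whether one is the successor of another.
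Rules (C1)--(C3) need only these tests and letter-by-letter comparisons.

Let $K$ be the set of pictures obeying the six rules. Take $Q\in K$ and let $P=\pi(Q)$.
By~(R1), all the columns of $Q$ carry the same guess $G$.
Consider a track of a field of $G$, storing a number~$m$.
By (R2), (C2) and induction on $c=1,2,\dots$, the corresponding tracks of $X$ and $Y$ in column~$c$ store the numbers
\begin{equation}
\label{eq:counters}
x,y\in\{1,\dots,m\}\quad\text{with}\quad x\equiv c\quad\text{and}\quad y\equiv c+1\pmod m .
\end{equation}
In particular, $x=m$ if and only if $m\mid c$.
So (C3) says that $t=1$ in column $c$ exactly when $G$ holds at $c$.
By (C1), we have $f=1$ exactly in the columns of $P$ that equal $G$, and the remaining columns clash with $G$.
Rule (R3) now shows that $G$ is a witness for $P$. Thus $\pi(K)\subseteq L$.

We have also seen that $P$ and $G$ determine all of $Q$.
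By Lemma~\ref{lem:unique}, $P$ determines $G$, so $\pi$ is injective on $K$.

Conversely, let $G$ be a witness for a picture $P$.
Put $G$ in every column, fill in the counters by~\eqref{eq:counters}, and set the flags as (C1) and (C3) prescribe.
The counters fit in their fields because $x,y\le m$.
The resulting picture obeys the six rules and projects to $P$.
Hence $\pi(K)=L$, and Lemma~\ref{lem:rowcol} gives $L\in\urec$.
\end{proof}

\section{Conclusion}

The separation of $\urec$ from $\corec$ needs only an explicit family of pairwise clashing terms, binary counters and the pumping lemma.
The separating language is defined without reference to that family, which appears only in the lower bound. This is why its tiling system is so simple.

Unlike the proof in~\cite{crtv}, our argument does not show that the complement is hard in the sense of two-party communication.
It also does not address the question, raised there, of the closure of $\urec$ under union.

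\begin{thebibliography}{99}

\bibitem{agmr}
M.~Anselmo, D.~Giammarresi, M.~Madonia, and A.~Restivo.
Unambiguous recognizable two-dimensional languages.
\emph{RAIRO Theor. Inform. Appl.}, 40(2):277--293, 2006.

\bibitem{bbgjk}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari.
Unambiguous DNFs and Alon--Saks--Seymour.
In \emph{FOCS}, 2021.

\bibitem{crtv}
A.~Callard, A.~Romashchenko, V.~Terrier, and P.~Vanier.
Recognizable picture languages: Separating UREC from coUREC via communication complexity.
arXiv:2609.26047, 2026.

\bibitem{gr92}
D.~Giammarresi and A.~Restivo.
Recognizable picture languages.
\emph{Int. J. Pattern Recognit. Artif. Intell.}, 6, 1992.

\bibitem{gr97}
D.~Giammarresi and A.~Restivo.
Two-dimensional languages.
In \emph{Handbook of Formal Languages}, volume~3. Springer, 1997.

\bibitem{grst}
D.~Giammarresi, A.~Restivo, S.~Seibert, and W.~Thomas.
Monadic second-order logic over rectangular pictures and recognizability by tiling systems.
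\emph{Inform. and Comput.}, 125(1), 1996.

\bibitem{goos}
M.~G\"o\"os.
Lower bounds for clique vs.\ independent set.
In \emph{FOCS}, 2015.

\bibitem{gky}
M.~G\"o\"os, S.~Kiefer, and W.~Yuan.
Lower bounds for unambiguous automata via communication complexity.
In \emph{ICALP}, 2022.

\bibitem{glmwz}
M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman.
Rectangles are nonnegative juntas.
\emph{SIAM J. Comput.}, 45(5), 2016.

\bibitem{it}
K.~Inoue and I.~Takanami.
A characterization of recognizable picture languages.
\emph{Int. J. Pattern Recognit. Artif. Intell.}, 8, 1994.

\bibitem{pab}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem{raskin}
M.~Raskin.
A superpolynomial lower bound for the size of non-deterministic complement of an unambiguous automaton.
In \emph{ICALP}, 2018. arXiv:1711.03993.

\bibitem{sm}
L.~J. Stockmeyer and A.~R. Meyer.
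Word problems requiring exponential time.
In \emph{STOC}, 1973.

\bibitem{szep}
A.~Szepietowski.
Two-dimensional on-line tessellation acceptors are not closed under complement.
\emph{Inform. Sci.}, 64, 1992.

\bibitem{terrier}
V.~Terrier.
Communication complexity tools on recognizable picture languages.
\emph{Theoret. Comput. Sci.}, 795, 2019.

\end{thebibliography}

\end{document}
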